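\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Direct Proof of the Sharp Heat Kernel Bounds\\ on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract} Jiang, Li and Zhang proved that the heat kernel of an
$RCD^\ast(K,N)$ space obeys two-sided Gaussian bounds with the constants $4\pm\epsilon$
in the exponents. We deduce these bounds, and the matching gradient bound, directly from
the gradient estimate that defines the space. The main step is to apply the log-Harnack
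inequality twice at a midpoint. The proof needs no Li--Yau or parabolic Harnack inequality,
no Laplacian or volume comparison theorem, no Poincar\'e inequality on balls, and no earlier
Gaussian estimate.

\medskip
\noindent{\it Key words and phrases} metric measure space, Ricci curvature, heat kernel,
log-Harnack inequality
\end{minipage}
\end{center}

\section{Introduction and main results}

On a complete Riemannian manifold with nonnegative Ricci curvature, Li and Yau \cite{LY}
bounded the heat kernel $p_t(x,y)$ from above and from below by constant multiples of
$$\frac{1}{\mu(B(y,\sqrt t))}\exp\Big(-\frac{d^2(x,y)}{(4\pm\epsilon)t}\Big).$$
Sturm \cite{St2,St3} obtained two-sided Gaussian bounds on Dirichlet spaces with a doubling
measure and a Poincar\'e inequality, with an unspecified constant in the exponent of the
lower bound. Jiang, Li and Zhang \cite{JLZ} recovered both sharp exponents on
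$RCD^\ast(K,N)$ spaces. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}\label{main}
Let $(X,d,\mu)$ be an $RCD^\ast(K,N)$ space with $K\le 0$ and $N\in[1,\infty)$, and let
$\epsilon\in(0,4)$. There is $C=C(N,\epsilon)>0$ such that, for all $t>0$ and all $x,y\in X$,
\begin{equation}\label{eq:main}
\frac{e^{-C(1+|K|t)}}{\mu(B(y,\sqrt t))}\exp\Big(-\frac{d^2(x,y)}{(4-\epsilon)t}\Big)
\le p_t(x,y)\le
\frac{e^{C(1+|K|t)}}{\mu(B(y,\sqrt t))}\exp\Big(-\frac{d^2(x,y)}{(4+\epsilon)t}\Big).
\end{equation}
\end{thm}

The cases $K=0$ and $K<0$ are Theorems 1.1 and 1.2 of \cite{JLZ}, with $C_1=e^C$ and
$C_2=C|K|$ in the notation used there. We treat them together. Corollaries 1.1 and 1.2 of
\cite{JLZ} follow by the same method.

\begin{cor}\label{grad}
Under the same assumptions, there is $C=C(N,\epsilon)>0$ such that, for all $t>0$,
all $x\in X$ and $\mu$-a.e.\ $y\in X$,
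$$|\nabla p_t(x,\cdot)|(y)\le
\frac{e^{C(1+|K|t)}}{\sqrt t\,\mu(B(y,\sqrt t))}\exp\Big(-\frac{d^2(x,y)}{(4+\epsilon)t}\Big).$$
\end{cor}

The proof in \cite{JLZ}, which follows \cite{St1}, rests on several substantial theorems.
It uses Bishop--Gromov comparison, the Poincar\'e inequality on balls, Sturm's estimates,
Gigli's Laplacian comparison \cite{Gi}, computations with the Euclidean and hyperbolic heat
kernels, and the Li--Yau type Harnack inequalities of \cite{GM,Ji}. In \cite{Ji} the last of
these are themselves proved with the help of non-sharp Gaussian bounds for $p_t$ and its
gradient. The semigroup approach of Baudoin and Garofalo \cite{BG}, adapted to non-smooth
spaces in \cite{BRRT}, also passes through a Li--Yau inequality.

For the upper bound there is another route, due to Gong and Wang \cite{GW} and
Tamanini \cite{Ta}. It starts from Wang's Harnack inequality with powers, whose proof in this
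setting \cite{Li} requires Savar\'e's self-improvement of the Bakry--\'Emery condition \cite{Sa}.

None of these results is used below. Besides the definition of the space, we quote only the
basic dimension-free properties of the heat flow listed in Section 2. The central step is
Lemma \ref{three}. For $K=0$ it says that, given $\theta\in(1,2]$, there is $A=A(N,\theta)$ with
\begin{equation}\label{eq:intro}
p_t(x,y)\ge\frac1{16\,\mu(B(m,A\sqrt t))}
\exp\Big(-\theta^2\,\frac{d^2(x,m)+d^2(y,m)}{2t}\Big)
\quad\text{for all }x,y,m\in X.
\end{equation}
It is obtained by adding two log-Harnack inequalities. Taking $m=x$ and integrating in $y$
gives volume doubling. Taking for $m$ a midpoint of $x$ and $y$ gives the sharp lower bound.
Once doubling is known, the upper bound follows from a tail estimate and the Lipschitz
regularization of the heat flow.

We have not found \eqref{eq:intro} in the literature, but it has close relatives. The log-Harnack
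inequality is due to Wang \cite{Wa}, and to Ambrosio, Gigli and Savar\'e \cite{AGS} in the
present setting; we include its short proof. When $\mu$ is a probability measure, it is known to
give a Gaussian lower bound without a volume factor \cite{Wa,ATW}. Ding, Liu and Zhou \cite{DLZ}
recently combined it with a bound on the spread of the heat flow to prove volume doubling for
Markov chains. The remaining devices are known, and are credited where they occur.

Section 2 fixes the setting, and Section 3 contains all the proofs.

We write $\kappa:=-K\ge0$ and $V(x,r):=\mu(B(x,r))$, where balls are open. The letter $C$
stands for a positive constant that may change at each occurrence. It depends only on $N$ and on
the parameter $\theta$ or $\delta$ in use, and never on $K$.

\section{Preliminaries}

\subsection{Sobolev spaces and the heat flow}

Let $(X,d)$ be complete and separable, and let $\mu$ be a Borel measure with
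$0<V(x,r)<\infty$ for all $x\in X$ and $r>0$. We denote by $|\nabla f|$ the minimal weak upper
gradient of $f\in W^{1,2}(X)$, by $\Lip(f)$ the Lipschitz constant of $f$, and we set
$\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. A Lipschitz function with bounded support
belongs to $W^{1,2}(X)$ and satisfies $|\nabla f|\le\Lip(f)$.

Suppose that $W^{1,2}(X)$ is a Hilbert space. Then $\int_X|\nabla f|^2\,d\mu$ is a strongly local
Dirichlet form. Its generator $\Delta$ defines a symmetric Markov semigroup $H_t=e^{t\Delta}$.
We shall use the chain rule \cite[Section 2.1]{AGS}: if $f\in\mathcal D(\Delta)$, if $f$ and
$|\nabla f|$ are bounded, and if $\Phi$ is smooth with $\Phi(0)=0$, then
$\Phi(f)\in\mathcal D(\Delta)$ and
$$|\nabla\Phi(f)|=|\Phi'(f)||\nabla f|,\qquad
\Delta\Phi(f)=\Phi'(f)\Delta f+\Phi''(f)|\nabla f|^2 .$$

\subsection{Curvature-dimension conditions and consequences}

We adopt the definition used in \cite{JLZ}. Equivalent ones are given in \cite{EKS}.

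\begin{defn}
The space $(X,d,\mu)$ is an $RCD^\ast(K,N)$ space if it is a length space, $W^{1,2}(X)$ is a
Hilbert space, $V(o,r)\le c\,e^{cr^2}$ for some $o\in X$, some $c>0$ and all $r>0$, every
$f\in W^{1,2}(X)$ with $|\nabla f|\le1$ has a continuous version, and
$$|\nabla H_tf|^2+\frac{4Kt^2}{N(e^{2Kt}-1)}|\Delta H_tf|^2\le e^{-2Kt}H_t(|\nabla f|^2)
\quad\mu\text{-a.e.}$$
for all $f\in W^{1,2}(X)$ and $t>0$. For $K=0$ the fraction is read as $2t/N$.
\end{defn}

Since $1-e^{-2\kappa t}\le2\kappa t$, the last condition gives
\begin{equation}\label{eq:BL}
|\nabla H_tf|^2+\frac{2t}{N}|\Delta H_tf|^2\le e^{2\kappa t}H_t(|\nabla f|^2)
\quad\mu\text{-a.e.}
\end{equation}

We need three standard facts. They hold on every $RCD(K,\infty)$ space, for instance on
the Gaussian line, where Theorem \ref{main} is false.

\begin{itemize}
\item[(P1)] (\cite[Proposition 3.2, Theorem 3.17]{AGS}; see also \cite[Section 7]{AGMR}.)
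For every $t>0$ and $x\in X$ there is a probability density $k_{t,x}$ such that
$x\mapsto\int_Xfk_{t,x}\,d\mu$ is a version of $H_tf$. This version is continuous when $f$ is
bounded.

\item[(P2)] (\cite[Corollary 2.3]{AGS}.) For $f\in L^2(X)$ and $t>0$, one has
$|\nabla H_tf|^2\le\frac{e^{2\kappa t}}{2t}H_t(f^2)$ $\mu$-a.e.

\item[(P3)] (\cite[Proposition 3.11]{AGS}.) If $f\in W^{1,2}(X)$ and $g$ are bounded and
continuous, and $|\nabla f|\le g$ $\mu$-a.e., then $\lip f\le g$ everywhere and
$\Lip(f)\le\sup g$.
\end{itemize}

We always use the version of $H_tf$ in (P1). It is defined at every point for every Borel
function $f\ge0$. By (P2) and (P3),
\begin{equation}\label{eq:Lip}
\Lip(H_tf)\le\frac{e^{\kappa t}}{\sqrt{2t}}\|f\|_\infty
\quad\text{for }f\in L^2(X)\cap L^\infty(X).
\end{equation}

No estimate is needed to define the heat kernel at every point. Put
$p_t(x,y):=\int_Xk_{t/2,x}\,k_{t/2,y}\,d\mu\in[0,\infty]$. The semigroup law and the symmetry of
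$H_s$ give $H_sk_{t,x}=k_{s+t,x}$ a.e., and show that $\int_Xk_{s,x}k_{t,y}\,d\mu$ depends on
$s,t$ only through $s+t$. Hence, for all $x,y\in X$,
\begin{equation}\label{eq:CK}
p_t(x,y)=p_t(y,x),\qquad H_tf(x)=\int_Xp_t(x,\cdot)f\,d\mu,\qquad
p_{s+t}(x,y)=H_s\big(p_t(x,\cdot)\big)(y).
\end{equation}
These identities determine $p_t$ at every point, so it is the usual heat kernel. By the last one,
$p_t(x,\cdot)$ is an increasing limit of continuous functions, and so it is lower semicontinuous.

\section{Heat kernel bounds}

We start with a tail estimate, the only place where the dimension term of \eqref{eq:BL} is used.
We smooth the distance function by the heat flow, as Mondino and Naber \cite{MN} do to build
cut-off functions, and use an exponential weight, in the spirit of Davies \cite{Da}.

\begin{lem}\label{tail}
Let $\theta\in(1,2]$. For all $x\in X$, $t>0$ and $R\ge0$,
$$H_t\one_{X\setminus B(x,R)}(x)\le\exp\Big(C(1+\kappa t)-\frac{R^2}{4\theta t}\Big).$$
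\end{lem}

\begin{proof}
Let $\psi:=(R-d(x,\cdot))^+$ and $h:=\frac{t\log\theta}{4(1+\kappa t)}$, so that $h\le t$ and
$e^{2\kappa h}\le\sqrt\theta$. By \eqref{eq:BL},
$$|\nabla H_s\psi|^2\le\sqrt\theta\quad\text{and}\quad|\Delta H_s\psi|\le\sqrt{N/s}
\qquad\text{for }0<s\le h.$$
Integrating the second bound in $s$ gives $|H_h\psi-\psi|\le2\sqrt{Nh}$.

For $\lambda\ge0$ put $w:=e^{-\lambda H_h\psi}$ and
$\alpha:=\sqrt\theta\,\lambda^2+\lambda\sqrt{N/h}$. By the chain rule,
$w-1\in\mathcal D(\Delta)$ and $\Delta(w-1)\le\alpha w$. Since $H_s1=1$, we get
$\partial_sH_sw\le\alpha H_sw$, and therefore $H_tw\le e^{\alpha t}w$. By continuity, this bound
and the bound on $H_h\psi-\psi$ hold at every point.

Now $\psi=0$ outside $B(x,R)$ and $\psi(x)=R$, so
\begin{align*}
H_t\one_{X\setminus B(x,R)}(x)\le e^{2\lambda\sqrt{Nh}}H_tw(x)
&\le\exp\big(-\lambda R+\alpha t+4\lambda\sqrt{Nh}\big)\\
&\le\exp\big(-\lambda R+\sqrt\theta\,\lambda^2t+5\lambda t\sqrt{N/h}\big).
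\end{align*}
Young's inequality gives $5\lambda t\sqrt{N/h}\le(\theta-\sqrt\theta)\lambda^2t+Ct/h$.
Take $\lambda=R/(2\theta t)$.
\end{proof}

Next is the log-Harnack inequality, with the usual interpolation proof \cite{Wa,AGS}.

\begin{lem}\label{logH}
For every Borel function $g\ge0$, all $t>0$ and all $x,m\in X$,
$$H_t\big(\log(1+g)\big)(m)\le\log\big(1+H_tg(x)\big)+e^{2\kappa t}\,\frac{d^2(x,m)}{4t}.$$
\end{lem}

\begin{proof}
By monotone convergence we may assume that $g\in L^2(X)\cap L^\infty(X)$. Set
$$v_s:=\log(1+H_{t-s}g),\qquad U_s:=H_sv_s,\qquad G_s:=H_s(|\nabla v_s|^2).$$
For $0<s<t$, the chain rule gives the first of the relations
\begin{equation}\label{eq:HJ}
\partial_sU_s=-G_s,\qquad\lip U_s\le e^{\kappa t}\sqrt{G_s}
\end{equation}
in $L^2(X)$, while \eqref{eq:BL} and (P3) give the second at every point.

The families $(U_s)_{s\in[0,t]}$ and $(G_s)_{s\in(0,t)}$ are continuous in $L^2(X)$. By
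\eqref{eq:Lip} and \eqref{eq:BL}, their Lipschitz constants are locally bounded in $s$. Since
$|f(z)|\le r\Lip(f)+V(z,r)^{-1/2}\|f\|_2$ for every Lipschitz $f$ and every $r>0$, both
families are jointly continuous in time and space. So the first relation in \eqref{eq:HJ}
also holds at every point.

Let $L>d(x,m)$, and let $\gamma:[0,t]\to X$ be an $(L/t)$-Lipschitz curve from $x$ to $m$.
The function $s\mapsto U_s(\gamma_s)$ is continuous on $[0,t]$. By \eqref{eq:HJ}, its upper right
derivative at each $s\in(0,t)$ is at most
$$-G_s(\gamma_s)+\frac Lt\,e^{\kappa t}\sqrt{G_s(\gamma_s)}\le e^{2\kappa t}\frac{L^2}{4t^2}.$$
Hence $U_t(m)-U_0(x)\le e^{2\kappa t}L^2/(4t)$. Let $L\downarrow d(x,m)$.
\end{proof}

We now come to the main step.

\begin{lem}\label{three}
Let $\theta\in(1,2]$. There is $A=A(N,\theta)\ge2$ such that, for all $t>0$ with
$e^{\kappa t}\le\theta$ and all $x,y,m\in X$,
$$p_t(x,y)\ge\frac1{16\,V(m,A\sqrt t)}
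\exp\Big(-\theta^2\,\frac{d^2(x,m)+d^2(y,m)}{2t}\Big).$$
\end{lem}

\begin{proof}
By Lemma \ref{tail}, we can choose $A$ so that the ball $B:=B(m,A\sqrt t)$ satisfies
$H_{t/2}\one_B(m)\ge1/\theta$. We may assume that $p_t(x,y)<\infty$. For $\eta>0$ put
$$u:=p_{t/2}(x,\cdot)+\eta,\qquad a:=p_t(x,y)+\eta,\qquad
g_1:=\frac{\one_B}{\mu(B)\,u},\qquad g_2:=\frac ua .$$
By \eqref{eq:CK}, $H_{t/2}g_1(x)\le1$ and $H_{t/2}g_2(y)=1$. The function $u$ is finite a.e.\ and
cancels in the product $g_1g_2$, so that
$$\log(1+g_1)+\log(1+g_2)\ge\log(1+g_1g_2)=\one_B\log\Big(1+\frac1{a\mu(B)}\Big)
\quad\mu\text{-a.e.}$$
Apply $H_{t/2}$ and evaluate at $m$. Lemma \ref{logH}, used for $g_1$ with the point $x$ and for
$g_2$ with the point $y$, yields
$$\frac1\theta\log\Big(1+\frac1{a\mu(B)}\Big)\le2\log2+\theta\,\frac{d^2(x,m)+d^2(y,m)}{2t}.$$
Since $4^\theta\le16$, the claim follows on letting $\eta\to0$.
\end{proof}

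Lemma \ref{three} contains all the information on volumes that we need.

\begin{lem}\label{vol}
Let $\delta\in(0,1]$. For all $t>0$ and all $x,y\in X$,
$$V(x,\sqrt t/\delta)\le\exp\Big(C(1+\kappa t)+\delta\,\frac{d^2(x,y)}t\Big)\,V(y,\delta\sqrt t).$$
\end{lem}

\begin{proof}
Use Lemma \ref{three} with $\theta=2$, $m=x$ and time $r^2/A^2$, and integrate over
$y\in B(x,R)$. As the kernel has total mass one, we obtain
\begin{equation}\label{eq:vol}
V(x,R)\le16\,e^{2A^2R^2/r^2}\,V(x,r)
\quad\text{for all }x\in X\text{ and }R,r>0\text{ with }\kappa r^2\le1.
\end{equation}
Fix $r:=\delta\sqrt{t/(1+\kappa t)}$. Then \eqref{eq:vol} gives
$V(x,\sqrt t/\delta)\le e^{C(1+\kappa t)}V(x,r)$. It also gives
$V(z,r)\le V(z',2r)\le CV(z',r)$ whenever $d(z,z')\le r$. In a length space, $x$ is joined to $y$
by at most $1+d(x,y)/r$ such steps, so
$$V(x,r)\le e^{C+Cd(x,y)/r}\,V(y,r).$$
Finally, $r\le\delta\sqrt t$, and Young's inequality bounds $Cd(x,y)/r$ by
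$\delta d^2(x,y)/t+C(1+\kappa t)$.
\end{proof}

Thus the center of a ball of radius comparable to $\sqrt t$ can be moved, and its radius changed by
a fixed factor, at an arbitrarily small cost in the Gaussian exponent.

The last lemma is a uniform bound on the kernel. It is known that doubling and gradient estimates
imply such a bound; see \cite{CS,BCF}. Here it suffices to compare a solution with its average
over a small ball.

\begin{lem}\label{sup}
For all $t>0$ and all $x,y\in X$, one has $p_t(x,y)\le e^{C(1+\kappa t)}/V(x,\sqrt t)$.
\end{lem}

\begin{proof}
Assume first that $\kappa t\le1$. For $0<\rho\le\sqrt t$ put
$$f:=\frac{\one_{B(x,\rho)}}{V(x,\rho)},\qquad u_s:=H_sf,\qquad
S:=\sup_{0<s\le t}V(x,\sqrt s)\,\|u_s\|_\infty .$$
Since $\|u_s\|_\infty\le1/V(x,\rho)$, the number $S$ is finite, and the times $s\le\rho^2$
contribute at most $1$ to it. Let $\rho^2\le s\le t$. By \eqref{eq:Lip} and \eqref{eq:vol}, there is
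$C_0=C_0(N)\ge1$ with
$$\Lip(u_s)\le\frac2{\sqrt s}\|u_{s/2}\|_\infty\le\frac{C_0S}{\sqrt s\,V(x,\sqrt s)}.$$
Put $r:=\sqrt s/(2C_0)$. For every $y\in X$ we then have
\begin{equation}\label{eq:avg}
u_s(y)\le\frac1{V(y,r)}\int_{B(y,r)}u_s\,d\mu+\frac{S}{2V(x,\sqrt s)}.
\end{equation}
The balls $B(x,\rho)$ and $B(y,r)$ are at distance at least $R:=(d(x,y)-2\sqrt s)^+$, and
$R^2\ge d^2(x,y)/2-4s$. Lemma \ref{tail} with $\theta=2$, followed by Lemma \ref{vol} with
$\delta=1/(16C_0)$, gives
$$\int_{B(y,r)}u_s\,d\mu=\int_Xf\,H_s\one_{B(y,r)}\,d\mu
\le C\exp\Big(-\frac{d^2(x,y)}{16s}\Big)\le C\,\frac{V(y,r)}{V(x,\sqrt s)}.$$
Inserting this in \eqref{eq:avg}, we find $S\le C+S/2$. Hence $u_t(y)\le C/V(x,\sqrt t)$, with $C$
independent of $\rho$. But $u_t(y)$ is the average over $B(x,\rho)$ of the lower semicontinuous
function $p_t(y,\cdot)$. Letting $\rho\to0$ proves the claim.

If $\kappa t>1$, put $\tau:=1/\kappa<t$. By \eqref{eq:CK}, the case just proved and \eqref{eq:vol},
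\[p_t(x,y)\le\sup p_\tau(x,\cdot)\le\frac{C}{V(x,\sqrt\tau)}
\le\frac{e^{C(1+\kappa t)}}{V(x,\sqrt t)}.\qedhere\]
\end{proof}

The theorem now follows from two classical uses of the semigroup law: splitting the integral,
as in \cite{BB}, and chaining, as in \cite{FS}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta\in(1,2]$ and write $D:=d(x,y)$.

\smallskip
{\bf (i) The upper bound.} Let $\sigma:=1-1/\theta\le1/2$ and $h:=\sigma^2t$, so that $h\le t-h$.
The balls $B(x,D/\theta)$ and $B(y,\sigma D)$ are disjoint, so their complements cover $X$.
By \eqref{eq:CK} and Lemmas \ref{tail} and \ref{sup},
\begin{align*}
p_t(x,y)&=\int_Xp_{t-h}(x,z)\,p_h(y,z)\,d\mu(z)\\
&\le\big(\sup p_h(y,\cdot)\big)\,H_{t-h}\one_{X\setminus B(x,D/\theta)}(x)
+\big(\sup p_{t-h}(x,\cdot)\big)\,H_h\one_{X\setminus B(y,\sigma D)}(y)\\
&\le e^{C(1+\kappa t)}\Big(\frac1{V(y,\sigma\sqrt t)}+\frac1{V(x,\sigma\sqrt t)}\Big)
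\exp\Big(-\frac{D^2}{4\theta^3t}\Big).
\end{align*}
Compare both volumes with $V(y,\sqrt t)$ by Lemma \ref{vol}, with
$\delta=\min\{\sigma,(\theta^{-3}-\theta^{-4})/4\}$. This gives
\begin{equation}\label{eq:up}
p_t(x,y)\le\frac{e^{C(1+\kappa t)}}{V(y,\sqrt t)}\exp\Big(-\frac{D^2}{4\theta^4t}\Big).
\end{equation}

{\bf (ii) The lower bound.} Let $n:=1+\lfloor\kappa t/\log\theta\rfloor$ and $h:=t/n$, so that
$e^{\kappa h}\le\theta$. When $K=0$ we have $n=1$, and no chaining takes place.
Let $L>D$ and $\ell:=L/n$. Choose points
$$x=x_0,\ m_1,\ x_1,\ \dots,\ m_n,\ x_n=y,$$
each within distance $\ell/2$ of the next, and put $B_i:=B(x_i,\sqrt h)$. For $z\in B_{i-1}$ and
$w\in B_i$, Lemma \ref{three} with $m=m_i$ gives
$$p_h(z,w)\ge\frac1{16\,V(m_i,A\sqrt h)}\exp\Big(-\theta^2\frac{(\ell+2\sqrt h)^2}{4h}\Big).$$
By Young's inequality, $(\ell+2\sqrt h)^2\le\theta\ell^2+Ch$. By Lemma \ref{vol} at time $h$, with
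$\delta=\min\{1/A,\theta^4-\theta^3\}$, we have
$V(m_i,A\sqrt h)\le Ce^{\delta\ell^2/(4h)}\mu(B_i)$. Therefore
$$p_h(z,w)\ge\frac{\beta}{\mu(B_i)},\qquad\text{where }
\beta:=\exp\Big(-C-\frac{\theta^4\ell^2}{4h}\Big).$$
Induction on $i$, using \eqref{eq:CK}, shows that $p_{ih}(x,w)\ge\beta^i/\mu(B_i)$ for all
$w\in B_i$ and $1\le i\le n$. Take $i=n$ and $w=y$. We have $n\le C(1+\kappa t)$,
$n\ell^2/h=L^2/t$ and $\mu(B_n)\le V(y,\sqrt t)$. Letting $L\downarrow D$, we obtain
\begin{equation}\label{eq:low}
p_t(x,y)\ge\frac{e^{-C(1+\kappa t)}}{V(y,\sqrt t)}\exp\Big(-\frac{\theta^4D^2}{4t}\Big).
\end{equation}

Choose $\theta$ with $4\theta^4=4+\epsilon$. Then $4/\theta^4\ge4-\epsilon$, so \eqref{eq:up} and
\eqref{eq:low} give \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grad}]
Let $\theta\in(1,2]$, and keep the notation $D$ and $\sigma$. Put $h:=\sigma^2t/2$ and
$f:=p_{t-h}(x,\cdot)$. By \eqref{eq:up} and the symmetry of the kernel,
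$$f(z)\le M\exp\Big(-\frac{d^2(x,z)}{4\theta^4t}\Big),\qquad\text{where }
M:=\frac{e^{C(1+\kappa t)}}{V(x,\sqrt{t/2})}.$$
In particular $f$ is a bounded probability density, so $f\in L^2(X)$. On $B(y,\sigma D)$ we have
$d(x,\cdot)\ge D/\theta$. Outside this ball we use $f\le M$ and Lemma \ref{tail}. Since
$p_t(x,\cdot)=H_hf$, property (P2) gives, for $\mu$-a.e.\ $y$,
$$|\nabla p_t(x,\cdot)|^2(y)\le\frac{e^{2\kappa h}}{2h}H_h(f^2)(y)
\le\frac{e^{C(1+\kappa t)}M^2}{t}
\Big[\exp\Big(-\frac{D^2}{2\theta^6t}\Big)+\exp\Big(-\frac{D^2}{2\theta t}\Big)\Big].$$
Choose $\theta$ with $4\theta^6<4+\epsilon$ and take square roots. Lemma \ref{vol}, with $\delta$
small enough, replaces $V(x,\sqrt{t/2})$ by $V(y,\sqrt t)$ and gives the claim.
\end{proof}

\end{document}
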